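# Tunnelling in dipolar quantum simulators: an exact comparison between the continuum and Hubbard models with any number of bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar quantum simulators can be benchmarked by comparing their energies, densities and wavefunctions with those of a Hubbard model. We prove that all three tests can be passed while the tunnelling rate is wrong by an arbitrarily large factor. We consider $N$ dipolar bosons on a ring of $L>N$ sites, for any coprime $N\ge2$ and $L$, with lattice depth $A_0$ and dipolar strength $V$. In a deep lattice the continuum tunnelling amplitude is $Je^{\kappa\lambda}$, where $J$ is the bare amplitude, $\lambda=V/\sqrt{A_0E_R}$, and $\kappa$ is an explicit function of the filling. The complete $b$-band Hubbard model replaces the exponential by an explicit polynomial of degree $2b-1$. Every model with a fixed number of bands therefore fails at $V\sim\sqrt{A_0E_R}$, although the wavefunction overlap tends to one for all $V\ll A_0^{3/4}E_R^{1/4}$. When $V$ is a small fixed fraction of $A_0$, a fixed fraction of all bands below the barrier is needed. We also give a single-band model that recovers the correct low-lying levels.

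## I. Introduction

Ultracold particles in optical lattices realise Bose-Hubbard models with parameters that can be calculated from first principles [1]. Magnetic atoms have added off-site dipole-dipole interactions (DDI) to these models [2,3], and polar molecules promise much stronger ones. Such an experiment is a quantum simulator only to the extent that the lattice model describes the underlying continuum system.

Interactions limit this correspondence. Within the lowest band they produce density-induced tunnelling [4–6]. Higher bands further modify the tunnelling of particles with contact interactions [7,8], and the on-site interaction of shielded molecules has recently been computed beyond the lowest band [9,10]. For off-site DDI, Hughes, Lode, Jaksch and Molignini [11] compared continuum and lattice ground states numerically for four to six bosons on nine sites. They found that one band fails at strong DDI and high density, and that a second band removes only part of the discrepancy. This leaves open where the breakdown begins and how many bands would cure it.

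Here, we answer both questions analytically in the deep-lattice limit. We use periodic boundary conditions, one of the extensions proposed in Ref. [11]. We obtain the tunnelling amplitude in the continuum and in the Hubbard model with any fixed number of bands, and we bound from below the number of bands required. The breakdown begins at parametrically weaker DDI than energies, densities or overlaps can detect.

## II. Physical Scenario

We consider $N$ bosons on a ring of $L$ sites, where $2\le N<L$ and $N,L$ are coprime. This includes the fillings $4/9$ and $5/9$ of Ref. [11]. Lengths are measured in lattice spacings and energies in recoil energies $E_R$. With $\sigma=\sqrt{A_0/E_R}$,

$$
H=\sum_i h_i+VU,\qquad h=-\pi^{-2}\partial_x^2+A(x),\qquad U=\sum_{i<j}\sum_{n\in\mathbb Z}W(x_i-x_j+nL),\tag{1}
$$

where $A(x)=\sigma^2\sin^2\pi x$. As in Ref. [11], $W(x)=1/(|x|^3+\alpha)$ with $\alpha=0.05$. This function is $C^2$, smooth away from zero, and strictly convex both on $[1,\infty)$ and on the non-negative integers. It already penalises double occupation, so we add no contact term.

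We use the parameters

$$
\lambda=\frac V\sigma,\qquad \delta=\frac{1+\lambda^2}{\sigma},\qquad J=\frac4{\sqrt\pi}\,\sigma^{3/2}e^{-2\sigma}.\tag{2}
$$

Here $J$ is the leading asymptotic form of the bare tunnelling amplitude. Throughout, $\sigma$ is large and

$$
V_0\le V\le\eta\sigma^2,\tag{3}
$$

with $V_0$ a sufficiently large constant and $\eta$ a sufficiently small one. These constants, and the generic positive constants $C,c$, may depend on $N$ and $L$ but not on $\sigma$ or $V$.

The site configurations that minimise $U$ are the generalised Wigner lattices of Hubbard and of Pokrovsky and Uimin [12,13], discussed for dipolar bosons in Ref. [14]. We recall the argument because we need their structure. Order the occupied sites $s_i$ and set $s_{i+N}=s_i+L$. Then

$$
U(s)=\sum_{r\ge1,\;N\nmid r}\ \sum_{i=1}^{N}W(s_{i+r}-s_i).
$$

For each $r$ the $N$ arguments sum to $rL$. By convexity the inner sum is minimal exactly when each argument differs from $rL/N$ by less than one. This holds for all $r$ exactly when the integers $Ns_i-iL$ differ pairwise by less than $N$, that is, when

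$$
s_i=\lfloor (iL+m)/N\rfloor\quad\text{for some integer }m.\tag{4}
$$

These are $L$ patterns, labelled by $m$ modulo $L$. Translation by one site sends $m$ to $m+N$, so they are translates of one another. Raising $m$ by one moves a single particle by one site. Since $\sum_i s_i$ equals $m$ plus a constant modulo $L$, no other single hop connects two patterns.

Up to a translation, this hop takes particle 0 from site 0 to site 1. The other particles, which we call spectators, sit at $s_i=\lceil iL/N\rceil$, and $s_{-i}=1-s_i$. The moving particle feels the potential $Vu(x)$, where

$$
u(x)=\sum_{i\ge1,\;N\nmid i}\big[W(s_i-x)+W(s_i-1+x)\big].
$$

This function is strictly convex on $[0,1]$ and symmetric about $1/2$. Hence

$$
\kappa=\frac\pi2\int_0^1\frac{u(0)-u(x)}{\sin\pi x}\,dx\tag{5}
$$

is positive.

## III. Lattice methods

Let $H_b$ be the projection of $H$ onto the states in which every particle lies in the lowest $b$ bands. We keep every matrix element, including all density-induced, pair and interband terms. Thus $H_1$ and $H_2$ are the untruncated versions of the one-band and two-band models of Ref. [11].

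The natural coordinate is $z=\tan(\pi x/2)$, in which the barrier top lies at $z=1$. Define

$$
v(z)=\tfrac12[u(0)-u(x)],\qquad g(z)=\exp\Big[\lambda\int_0^z v(\zeta)\frac{d\zeta}{\zeta}\Big]=\sum_{n\ge0}g_nz^n .\tag{6}
$$

Since $dz/z=\pi\,dx/\sin\pi x$, we have $\kappa=2\int_0^1v\,dz/z$ and $g(1)^2=e^{\kappa\lambda}$.

In a deep lattice, the ratio of the Wannier function of band $n$ to that of band 0 becomes proportional to $z^n$ (Appendix A). Keeping $b$ bands then replaces $g$ by its Taylor polynomial $G_b(z)=\sum_{n<b}g_nz^n$. The tunnelling amplitude will be expressed through

$$
p_b(\lambda)=G_b(1)^2+2\int_0^1\big[\lambda v(z)G_b(z)-zG_b'(z)\big]\,G_b(1/z)\,\frac{dz}z .\tag{7}
$$

The integral converges because the bracket is $O(z^b)$.

Write $v_1=v'(0)>0$. The coefficient $g_n$ is a polynomial in $\lambda$ with leading term $(v_1\lambda)^n/n!$. Therefore $p_b$ is a polynomial of degree $2b-1$, with leading coefficient $\kappa v_1^{2b-2}/[(b-1)!]^2$. In particular,

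$$
p_1=1+\kappa\lambda,\qquad
p_2=(1+\kappa\lambda)(1+v_1^2\lambda^2)+2v_1\lambda^2\int_0^1\Big[v+\frac{v-v_1z}{z^2}\Big]dz .
$$

## IV. Continuum Methods

Let $d(x)=\pi\int_0^{|x|}|\sin\pi y|\,dy$, where $|x|$ is the distance from 0 on the ring. For $|x|<1$ this equals $2z^2/(1+z^2)$. Put

$$
\Omega(x)=(\pi\sigma)^{1/4}e^{-\sigma d(x)}\sqrt{1+z^2}.
$$

Direct differentiation gives, for any function $f(z)$,

$$
h(\Omega f)=\Omega\big[\sigma(2z\partial_z+1)-\mathcal K\big]f,\qquad \mathcal K=\tfrac14\big[(1+z^2)\partial_z+z\big]^2 .\tag{8}
$$

From this identity we build local solutions of the many-body Schrödinger equation around each pattern, and couple them by Herring's surface integral [15].

This follows the semiclassical theory of multiple wells [16,17]. For bounded $\lambda$, an exponential factor from a subleading potential is a familiar feature of that theory. Our treatment adds an error bound that is uniform over the whole range (3), in which the DDI need not be subleading.

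## V. Method Comparison

In both descriptions, tunnelling splits the $L$ patterns into $L$ closely spaced levels. Their eigenstates are superpositions of the patterns with phases $e^{iqm}$, where $q=2\pi k/L$ and $k=0,\dots,L-1$. Different values of $q$ correspond to different total quasi-momenta.

We compare the total spread of the lowest $L$ levels, denoted by $\Delta$ for $H$ and by $\Delta_b$ for $H_b$. This quantity does not depend on a choice of Wannier basis. We also compare the energies and overlaps of eigenstates with equal $q$. The continuum ground state has $q=0$.

## VI. Results

We first give the tunnelling amplitudes, then the number of bands required, and finally the dependence on density. The proofs are in the appendices.

### A. Tunnelling amplitudes

**Theorem 1 (continuum).** *In the range (3), the lowest $L$ levels of $H$ are $E-2t\cos q+O(e^{-9\sigma/4})$, where*

$$
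\big|\ln(t/J)-\kappa\lambda\big|\le C\delta .\tag{9}
$$

**Theorem 2 (fixed number of bands).** *Fix $b$, and let $\sigma\to\infty$ in the range (3).*

*(a) If $\lambda$ tends to a finite limit $\lambda_*$, the lowest $L$ levels of $H_b$ are $E_b-2t_b\cos q+o(J)$, with $t_b/J\to p_b(\lambda_*)$.*

*(b) For $b=1$ the levels have this form throughout (3), with $t_1=J(1+\kappa\lambda)[1+o(1)]$.*

*(c) If $V=o(\sigma^{3/2})$, corresponding eigenstates of $H$ and $H_b$ have overlap tending to one, and the ratio of their energies tends to one.*

Part (c) implies that the density profiles also agree in the limit. Nevertheless, in the setting of part (a),

$$
\frac{\Delta_b}{\Delta}\longrightarrow|p_b(\lambda_*)|\,e^{-\kappa\lambda_*}.\tag{10}
$$

The right-hand side equals one for only finitely many $\lambda_*\ge0$, and it vanishes exponentially as $\lambda_*$ grows. For one band, Eq. (9) and part (b) give a sharp criterion in the range (3):

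$$
\Delta_1/\Delta\to1\quad\text{if and only if}\quad V/\sqrt{A_0E_R}\to0 .
$$

The discrepancy appears directly in the dynamics. Prepare both systems in the lowest-band Fock state of one pattern and evolve them for a time $\tau/J$, with $\hbar=1$. Expanding in the $L$ eigenstates shows that the squared overlap of the evolved states tends to

$$
\Big|\frac1L\sum_q\exp\big\{2i\tau\,[e^{\kappa\lambda_*}-p_b(\lambda_*)]\cos q\big\}\Big|^2 .
$$

### B. Number of bands

We now allow $b$ to grow with the lattice depth.

**Theorem 3.** *There are constants $c,C$, independent of $b$, such that in the range (3)*

$$
\Delta_b\le J\exp\big[Cb\ln(\sigma/b)\big]\qquad\text{for }1\le b\le c\sigma .\tag{11}
$$

*Moreover, $\Delta_b\ge\Delta/2$ is possible only if*

$$
b\ge\frac{c\,\lambda}{\ln(\sigma/\lambda)} .\tag{12}
$$

Consider the window $\sigma\ln\sigma\ll V\ll\sigma^{3/2}$. For every fixed $b$, the overlaps tend to one while $\Delta/\Delta_b$ grows faster than any power of $\sigma$.

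At fixed $V/A_0\le\eta$, Eq. (12) requires $b$ to be at least proportional to $\sigma$. There are about $2\sigma/\pi$ bands below the barrier top, so a fixed fraction of them must be kept.

### C. Lower and higher densities

The coefficient $\kappa$ is a sum over spectators:

$$
\kappa=2\sum_{i\ge1,\;N\nmid i}k(s_i),\qquad k(j)=\frac\pi2\int_0^1\frac{(1-x)W(j)+xW(j-1)-W(j-x)}{\sin\pi x}\,dx .\tag{13}
$$

For $j\ge2$, the numerator is a positive linear functional of $W''$ on $[j-1,j]$. On $x\ge1$ we have $0.84\le x^5W''(x)/12\le1$. Together with $\pi x(1-x)\le\sin\pi x\le4x(1-x)$, this gives

$$
0.84\,\frac\pi4\,I_j\le2k(j)\le I_j,
$$

where $I_j$ is the integral of the same numerator, evaluated for $W=x^{-3}$ and divided by $x(1-x)$. The $I_j$ decrease with $j$, and elementary integration gives

$$
I_2=\tfrac78\ln2+\tfrac9{16},\qquad I_3=\tfrac{19}{216}\ln\tfrac32+\tfrac5{144},\qquad I_j\le6(j-1)^{-5}.
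$$

Below half filling $s_i\ge2i+1$, while above half filling $s_1=2$. Hence

$$
\kappa<0.08\quad(N/L<1/2),\qquad\qquad\kappa>0.77\quad(N/L>1/2).
$$

Crossing half filling thus lowers the breakdown value of $V$ by a factor of more than nine. This is consistent with the sharp loss of accuracy seen in Ref. [11] once neighbouring sites are occupied.

## VII. Discussion

The two thresholds have different origins. The overlap probes the centre of each well, where the DDI displaces a particle by an amount of order $V/\sigma^2$. This is small compared with the width $\sigma^{-1/2}$ of the orbital until $V\sim\sigma^{3/2}$. Tunnelling probes the barrier, where the wavefunction is multiplied by $g(z)$. This factor differs appreciably from one as soon as $V\sim\sigma$.

Adding bands does help at fixed $\lambda$. We show in Appendix C that $p_b(\lambda)\to e^{\kappa\lambda}$ as $b\to\infty$, which is also a check between two independent derivations. By Eq. (10), this convergence is not uniform in $\lambda$.

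A single band suffices if its density-induced tunnelling is exponentiated. For hard-core bosons $\hat a_i$ with occupations $\hat n_i$, define

$$
\tilde H=-J\sum_i\exp\Big[\lambda\sum_j k(j-i)\,\hat n_j\Big]\big(\hat a_i^\dagger\hat a_{i+1}+\mathrm{H.c.}\big)+VU .\tag{14}
$$

The inner sum runs over the integers $j\not\equiv i,i+1$ modulo $L$, and $U$ is evaluated at the occupied sites. Between consecutive patterns the amplitude is exactly $Je^{\kappa\lambda}$. Second-order processes are $O(J^2e^{C\lambda})$ and hence negligible. By Theorem 1, $\tilde H$ reproduces the spacings of the lowest $L$ continuum levels with relative error $O(\delta)$ whenever $V=o(\sigma^{3/2})$. We make no claim about its higher levels.

Our results are asymptotic at fixed $N$ and $L$, and we have not evaluated the constants in the error bounds. They do not cover hard walls or non-coprime cases such as $N=6$, $L=9$. For orientation only, the ratio $e^{\kappa\lambda}/(1+\kappa\lambda)$ reaches $1.1$ at $\kappa\lambda\approx0.5$. Above half filling and at $A_0=10E_R$, this corresponds to $V\lesssim2E_R$, well within the range discussed for polar molecules in Ref. [11]. This last estimate is an extrapolation to moderate depth.

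## VIII. Conclusions

We determined the tunnelling amplitude of a dipolar lattice crystal in the continuum and in the Hubbard model with any fixed number of bands. The first is exponential in $V/\sqrt{A_0E_R}$ and the second is polynomial. No fixed number of bands is therefore sufficient, even where energies, densities and wavefunctions agree. Benchmarks of dipolar simulators should include a level splitting or a tunnelling time, and Eq. (14) provides a lattice model to compare them with.

Future work could address non-coprime fillings, where several particles must move to connect two patterns. Other open questions are error bounds uniform in the system size and an upper bound matching Eq. (12).

## Appendix A: Wannier functions

We write $\tilde O(X)$ for a quantity bounded by $\sigma^CX$, and call $[j-\frac12,j+\frac12]$ cell $j$.

We use one standard consequence of the Bohr-Sommerfeld asymptotics of the Mathieu bands [18,19]. There is $c>0$ such that, for large $\sigma$, the bands with $n\le c\sigma$ have width at most 1. Their mean energies satisfy $\sigma\le\varepsilon_{n+1}-\varepsilon_n\le3\sigma$, and $\varepsilon_n=(2n+1)\sigma+O(1)$ at fixed $n$. Let $P_n$ be the projector onto band $n$.

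### 1. Localisation

We follow Agmon's method [20]. Set $\Lambda=K(n+1)\sigma$ with $K$ a large constant, and reduce $c$ so that $\Lambda\le\sigma^2/2$. Let $\phi$ be any Lipschitz function with $\phi'^2\le\pi^2(A-\Lambda)_+$. We claim that

$$
\|e^{\phi}(h-\zeta)^{-1}e^{-\phi}\|\le C/\sigma\qquad\text{for }|\zeta-\varepsilon_n|=\sigma/4 .\tag{A1}
$$

Put $a=e^\phi\psi$ and $f=e^\phi(h-\zeta)\psi$. We may assume $\|f\|\le\sigma\|a\|$, since otherwise there is nothing to prove. Integration by parts and $|\zeta|\le3\Lambda/K$ give

$$
\pi^{-2}\|a'\|^2+\int\min(A,\Lambda)|a|^2\le(4\Lambda/K)\|a\|^2 .
$$

Choose a cutoff $\chi$ equal to 1 on $\{A\le\Lambda/2\}$ and supported in $\{A<\Lambda\}$, with $|\chi'|^2+|\chi''|\le C\sigma^2/\Lambda$. The last inequality implies

$$
\|(1-\chi)a\|\le CK^{-1/2}\|a\|,\qquad\|[h,\chi]a\|\le C\sigma K^{-1/2}\|a\| .
$$

Since $\phi$ is locally constant on the support of $\chi$, we have $(h-\zeta)\chi a=\chi f+[h,\chi]a$. The point $\zeta$ is at least $\sigma/5$ from the spectrum. Hence $\|a\|\le5\|f\|/\sigma+CK^{-1/2}\|a\|$, which proves (A1) for large $K$. Contour integration then gives $\|e^\phi h^kP_ne^{-\phi}\|\le C\sigma^{2k}$.

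Now take $\phi_n(x)=\pi\int_0^{|x|}(A-\Lambda)_+^{1/2}$ and $\beta_n=\phi_n(1)\ge c\sigma$. The inequality $(A-\Lambda)_+^{1/2}\ge A^{1/2}-\min(A^{1/2},\Lambda A^{-1/2})$ yields

$$
\phi_n\ge\sigma d-C(n+1)\ln\frac{\sigma}{n+1}.\tag{A2}
$$

Let $\xi$ be the real zero-quasi-momentum eigenfunction of band $n$, normalised on one cell and restricted to $\{A\le\Lambda\}$ in cell 0. The energy bound gives $\|\xi\|^2\ge1-4/K$, and so $\|P_n\xi\|\ge c$. Also $\|e^{\phi_n}P_n\xi\|\le C$.

The Gram matrix of the $L$ translates of $P_n\xi$ therefore has off-diagonal entries $O(e^{-\beta_n|j-j'|})$. The same holds for its inverse square root, by the binomial series. Symmetric orthonormalisation produces real Wannier functions $w_{n,j}(x)=w_n(x-j)$ of definite parity, with

$$
\|e^{\phi_n}w_n\|\le C,\qquad\|e^{\phi_n}hw_n\|\le C\sigma^2,\tag{A3}
$$

uniformly in $n$. At fixed $n$, the bounds on $h^kw_n$ show that $w_n$ and each of its derivatives are $\tilde O(e^{-\sigma d})$ pointwise. In the rest of this appendix the band indices are fixed.

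### 2. Shape

The operator $\mathcal K$ maps polynomials to polynomials and raises the degree by two. We can therefore solve the eigenvalue equation for (8) order by order in $1/\sigma$, starting from $z^n$. At each order the correction to the eigenvalue removes the $z^n$ term, on which $2z\partial_z-2n$ vanishes. After $M$ steps we obtain an approximate eigenvalue $\varepsilon$ and a polynomial

$$
Q=z^n+\sum_{k=1}^M\sigma^{-k}Q_k(z),\qquad\deg Q_k\le n+2k,
$$

with residual $O(\sigma^{-M}(1+|z|)^{n+2M+2})$.

Let $\xi$ now denote $\Omega Q$, cut off smoothly between $|z|=\sigma^{1/3}$ and $2\sigma^{1/3}$. Let $\phi$ be $\phi_n$ capped at its value at $z=2\sigma^{1/4}$. Then $r=(h-\varepsilon)\xi$ satisfies $\|e^\phi r\|=O(\sigma^{C-M/3})$, with $C$ independent of $M$. Indeed, the cutoff terms carry an additional factor $e^{-c\sqrt\sigma}$.

Up to a constant factor, $(1-P_n)\xi$ is the contour integral of $(h-\zeta)^{-1}r/(\zeta-\varepsilon)$. By (A1) it obeys the same weighted bound as $r$. Applying this to $h^kr$ controls the derivatives.

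In $P_n\xi=\sum_j\langle w_{n,j},\xi\rangle w_{n,j}$, the coefficients with $j\neq0$ are $\tilde O(e^{-2\sigma})$. On $|z|\le\sigma^{1/4}$ these terms are $\tilde O(e^{-c\sqrt\sigma})\,\Omega$.

Let $e_n$ be the multiple of $w_n$ with $e_n(\frac12)=\Omega(\frac12)$. Since $M$ is arbitrary, we conclude that

$$
e_n=\Omega q_n,\qquad q_n\to z^n,\qquad |q_n|\le C(1+|z|)^n\ \ \text{for }|z|\le\sigma^{1/4}.\tag{A4}
$$

The convergence holds with all derivatives on bounded sets of $z$. It follows that $\|e_n\|\to\delta_{n0}$. Also $\|e_n\|\ge c\sigma^{-n/2}$, because $q_n^{(n)}\ge n!/2$ on the interval $|z|\le\sigma^{-1/2}$.

Suppose $f_\sigma\to f$ with all derivatives. Matching derivatives at the origin and using (A4), we can write, for any fixed $R$,

$$
f_\sigma=\sum_{k\le R}a_kq_k+O(|z|^{R+1}),\tag{A5}
$$

where the $a_k$ tend to the Taylor coefficients of $f$. The same holds in several variables with products of the $q_k$.

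### 3. Matrix elements between neighbouring sites

Let $\bar e_m(x)=e_m(1-x)$, which is a multiple of $w_{m,1}$. Define a finite-part integral by setting $\mathrm{fp}\int_0^1z^{k-1}dz=1/k$ for $k\ne0$, and $0$ for $k=0$. Extend it to other integrands by subtracting Taylor polynomials. We show that

$$
\frac{\langle\bar e_m,he_n\rangle}{J}\to-\delta_{mn},\qquad
\frac{2\sigma}{J}\int_{-1/2}^{1/2}\bar e_m\,\Omega f_\sigma\,dx\to\mathrm{fp}\!\int_0^1f(z)\,z^{-m-1}dz .\tag{A6}
$$

By (A3), $(h-\varepsilon_k)e_k$ is a combination of the $w_{k,j}$ with $j\ne0$, with coefficients $\tilde O(e^{-2\sigma})$. By (A4), at $x=\frac12$,

$$
\pi^{-2}(e_k\bar e_m'-\bar e_me_k')=\frac{2\sigma}{\pi}\,\Omega(\tfrac12)^2[1+o(1)]=J[1+o(1)].
$$

The first limit in (A6) is trivial for $m\neq n$. For $m=n$, apply Green's identity to $\langle\bar e_n,(h-\varepsilon_n)e_n\rangle$ on cell 1. The boundary term at $\frac12$ gives $-J[1+o(1)]$, and all other contributions are $\tilde O(e^{-3\sigma})$.

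For the second limit, first take $f_\sigma=q_k$ with $k\ne m$. Green's identity on cell 0 gives

$$
(\varepsilon_k-\varepsilon_m)\int_{-1/2}^{1/2}\bar e_me_k\,dx=J[1+o(1)].
$$

The source terms are again $\tilde O(e^{-3\sigma})$, because $e_k$ is orthogonal to $w_{m,0}$. The limit is thus $1/(k-m)$. For $k=m$, cells 0 and 1 contribute equally to $\langle\bar e_m,e_m\rangle=0$, and the rest of the ring contributes $\tilde O(e^{-4\sigma})$. The limit is then zero.

It remains to treat the remainder in (A5). On $0<z\le1$ we have the exact identity

$$
\frac{2\sigma}J\,\bar e_m\Omega\,dx=q_m(1/z)\,\frac{dz}z .
$$

For $R\ge m$, dominated convergence applies on $\sigma^{-1/4}\le z\le1$ by (A4). The region $|z|\le\sigma^{-1/4}$ contributes $O(\sigma^{C-R/4})$, with $C$ independent of $R$, and so vanishes for large $R$. The region $z\le-\sigma^{-1/4}$ contributes $\tilde O(e^{-c\sqrt\sigma})$. This proves (A6).

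## Appendix B: Continuum levels

This appendix proves Theorem 1.

### 1. Local solutions

Fix a labelled pattern $s$. Put $y_i=x_i-s_i$, $z_i=\tan(\pi y_i/2)$ and $\Omega_N=\prod_i\Omega(y_i)$. Let $B$ be the ball $|z|^2\le3/2$. Two particles on adjacent sites meet only if $z_iz_j=-1$, which requires $|z|^2\ge2$. Hence $U$ is smooth on $B$. Define

$$
F(z)=\frac12\int_0^1\big[U(\theta z)-U(0)\big]\frac{d\theta}\theta,\qquad\text{so that}\qquad2z\cdot\nabla F=U-U(0).
$$

By Eq. (8), the function $\Phi=\Omega_Ne^{-\lambda F}$ satisfies

$$
H\Phi=\big[N\sigma+VU(s)+\mathcal R\big]\Phi,\qquad\mathcal R=-e^{\lambda F}\sum_i\mathcal K_ie^{-\lambda F},\tag{B1}
$$

with $\|\mathcal R\|_{C^1}\le C(1+\lambda^2)$.

We correct $\Phi$ to an exact solution $\Psi=\Phi e^{-\Theta}$ of $H\Psi=E\Psi$ in $B$, with $E=N\sigma+VU(s)+\mu$. This requires the following equation at $\theta=1$:

$$
\sum_ia_i(\Theta_{ii}-\Theta_i^2)-(2\sigma z+\gamma)\cdot\nabla\Theta+\theta\mathcal R=\mu .\tag{B2}
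$$

Subscripts on $\Theta$ denote derivatives in $z$. The coefficients are $a_i=(1+z_i^2)^2/4$ and $\gamma_i=2\lambda a_i\partial_iF-z_i(1+z_i^2)$.

Equation (B2) is a linear elliptic eigenvalue problem for $e^{-\Theta}$. Take its positive principal eigenfunction with Neumann conditions on $\partial B$, normalised by $\Theta(0)=0$. This solution is smooth, depends continuously on $\theta\in[0,1]$ in $C^1$, and has $|\mu|\le\sup|\mathcal R|$. At $\theta=0$ it is $\Theta=0$.

We bound the gradient by Bernstein's method. Let $w=|\nabla\Theta|^2$ and $M^2=\max w$. Differentiating the boundary condition along $\nabla\Theta$ gives $z\cdot\nabla w=-2w$ on $\partial B$. A positive maximum of $w$ is therefore interior.

Apply $\sum_k\Theta_k\partial_k$ to (B2) at this maximum. Using $\nabla w=0$ and $\sum_ia_iw_{ii}\le0$, we find

$$
2\sigma M^2\le-\sum_{i,k}a_i\Theta_{ik}^2+CM|\nabla^2\Theta|+CM^3+C(1+\lambda)M^2+C(1+\lambda^2)M .
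$$

The first two terms on the right sum to at most $CM^2$. Since $\lambda\le\eta\sigma$, it follows that

$$
\sigma M\le C_1M^2+C_1\sigma\delta .
$$

For small $\eta$ this excludes the value $M=2C_1\delta$. Continuity in $\theta$ then gives

$$
|\Theta|+|\nabla\Theta|\le C\delta .\tag{B3}
$$

We also need a Laplace estimate. Let $Y$ be bounded in $C^2$, and let $\chi$ be a fixed even cutoff equal to 1 near the origin. In any fixed number of variables,

$$
\int\chi\,e^{-\lambda Y}\prod_i\Omega(y_i)^2\,dy_i=e^{-\lambda Y(0)+O(\delta)} .\tag{B4}
$$

To see this, note that the measure is even, has mass $1+O(1/\sigma)$, and has Gaussian tails of width $\sigma^{-1/2}$. The variable $X=-\lambda[Y-Y(0)]$ has mean $O(\lambda/\sigma)$, and Jensen's inequality gives the lower bound. The upper bound follows from $e^X\le1+X+X^2e^{|X|}$ and $|X|\le C\lambda|y|$.

Now let $\chi$ be a radial cutoff supported inside $B$ and equal to 1 for $|z|^2\le4/3$. Put $f=\chi\Psi$ and $\rho=(H-E)f$. Equations (B3) and (B4) give

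$$
\|f\|^2=e^{O(\delta)},\qquad\langle\chi\Omega_N,f\rangle=e^{O(\delta)} .\tag{B5}
$$

On the support of $\rho$ we have $\sum_id(y_i)\ge2|z|^2/(1+|z|^2)\ge8/7$. For small $\eta$, both $f/\|f\|$ and $\rho/\|f\|$ are therefore $O(e^{-9\sigma/8})$ on that set.

### 2. Counting the levels

Use a permutation-symmetric partition of unity adapted to the balls $|y|<1/8$ around all site configurations, and to the remaining region. The localisation error in the quadratic form of $H$ is $O(1)$. There are three cases.

1. In the remaining region the potential is at least $c\sigma^2$. This exceeds $E$ by $c\sigma^2/2$ when $\eta$ is small.
2. Around a configuration that does not minimise $U$, Eq. (B1) still holds with $|\mathcal R|\le C(1+\lambda^2)$, because $W$ is $C^2$. The positive function $\Phi$ then bounds the Dirichlet ground energy from below by $E+cV-C(1+\lambda^2)$. Here $\lambda^2\le\eta V$.
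3. Around a minimising configuration, the positive solution $\Psi$ shows that the Dirichlet ground energy is at least $E$. The Hessian of the potential is at least $c\sigma^2$. By Brascamp and Lieb [21], the Dirichlet ground state is then a Gaussian of width $O(\sigma^{-1/2})$ times a log-concave function, and their variance inequality gives a gap of at least $c\sigma$.

For bosons, the $N!$ labellings of a pattern give the same orthogonality condition. Thus, for large $V_0$, the operator $H$ has at most $L$ eigenvalues below $E+1$.

### 3. Tunnelling

Translate and symmetrise $f$ to obtain one normalised bosonic state $f_m$ for each pattern.

If two labelled configurations differ in two or more coordinates, their functions have disjoint supports. Indeed, an overlap requires each differing coordinate to differ by one site, and each then contributes at least 2 to $|z|^2+|z'|^2\le3$. Only consecutive patterns are therefore coupled.

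Let $f$ and $f'$ be the functions before and after the hop of particle 0 from site 0 to site 1. Here primes refer to the second pattern. Green's identity on $x_0>\frac12$ gives

$$
\langle f',\rho\rangle=\pi^{-2}\!\int_{x_0=1/2}\!\big(f'\partial_{x_0}f-f\partial_{x_0}f'\big)+\int_{x_0<1/2}f'\rho+\int_{x_0>1/2}f\rho' .
$$

In the last two integrals, and in the terms containing derivatives of $\chi$, the spectators satisfy $\sum_{i\ne0}z_i^2\ge1/3$. Hence $\sum_{i\neq0}d(y_i)\ge1/2$. Since $d(x_0)+d(x_0-1)=2$, all these terms are $\tilde O(e^{-3\sigma+C\lambda})$.

On the surface $x_0=\frac12$, Eq. (B3) gives $\partial_{x_0}\ln(\Psi/\Psi')=-2\pi\sigma+O(1+\lambda)$. When the spectators are at their sites, $F+F'=-\kappa$ on this surface. Applying (B4) to the spectators and using (B5), we obtain

$$
t:=-\frac{\langle f',\rho\rangle}{\|f\|^2}=\frac{2\sigma}\pi\,\Omega(\tfrac12)^2\,e^{\kappa\lambda+O(\delta)}=Je^{\kappa\lambda+O(\delta)} .
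$$

The $L$ states $\sum_me^{iqm}f_m$ have different total quasi-momenta and residuals $O(e^{-9\sigma/8})$. By the count above, each quasi-momentum sector contains exactly one eigenvalue below $E+1$.

The overlap $\langle f_{m+1},f_m\rangle$ is $\tilde O(e^{-2\sigma+C\lambda})$. The Rayleigh quotients are therefore $E-2t\cos q+O(e^{-9\sigma/4})$. By the Kato-Temple inequality [22], each differs from the corresponding eigenvalue by at most a constant times the squared residual. This proves Theorem 1. ∎

## Appendix C: Lattice levels and overlaps

For a labelled site configuration $s$, let $\Pi_s$ project onto the products $\prod_iw_{n_i,s_i}(x_i)$ with all $n_i<b$. Write

$$
H_b=D+T,\qquad D=\sum_s\Pi_sH\Pi_s .
$$

By (A3) and the Cauchy-Schwarz inequality, a matrix element between configurations $s$ and $s'$ is bounded by

$$
C\sigma^2\exp\Big(-\beta_{b-1}\sum_i|s_i-s_i'|\Big).\tag{C1}
$$

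### 1. Proof of Theorem 3

The number of product states is $(bL)^N\le\sigma^C$. Equations (A2) and (C1), together with $\ln\sigma\le b\ln(\sigma/b)$, give $2\|T\|\le J\exp[Cb\ln(\sigma/b)]$.

On bosonic states, $D$ conserves all site occupations and commutes with translations. A pattern fixed by a subgroup of translations of order $\ell$ has $\ell$ dividing both $N$ and $L$, so $\ell=1$. Every eigenvalue of $D$ is therefore at least $L$-fold degenerate. Weyl's inequality gives $\Delta_b\le2\|T\|$, which is Eq. (11).

For small $\eta$, Theorem 1 gives $\Delta\ge Je^{\kappa\lambda/2}$. If $1\le b<c\lambda/\ln(\sigma/\lambda)$, then $\lambda>1/c$ and $b\ln(\sigma/b)\le c\lambda[2+\ln(1/c)]$. For small $c$, Eq. (11) then gives $\Delta_b<\Delta/2$. This proves Eq. (12). ∎

### 2. Reduction to single patterns

From now on $b$ is fixed. Localisation and $\langle w_n,Aw_n\rangle\le C\sigma$ give $\|xw_n\|=O(\sigma^{-1/2})$. Since $U$ is Lipschitz, the block of $D$ at $s$ is

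$$
D_s=\sum_i\varepsilon_{n_i}+VU(s)+O(V\sigma^{-1/2}).
$$

Suppose that $V=o(\sigma^{3/2})$. The error is then small compared with the band gap, and compared with the cost $cV$ of leaving the minimising patterns. The ground space of $D$ thus consists of one state $\psi_m$ per pattern and is separated by a gap of at least 1. Each $\psi_m$ tends to the lowest-band Fock state, which fixes its sign. For $b=1$ the blocks are one-dimensional, and these statements hold throughout (3).

First-order perturbation theory in $T$, together with (C1), gives the levels

$$
E_b-2t_b\cos q+\tilde O(e^{-4\sigma}),\qquad t_b=-\langle\psi_{m+1},H\psi_m\rangle .
$$

The eigenstates are $L^{-1/2}\sum_me^{iqm}\psi_m+o(1)$.

If $V=o(\sigma^{3/2})$, then $\delta\to0$. By (A4) and (B5), $f_m$ tends to the same Fock state as $\psi_m$. Both energies equal $[N\sigma+VU(s)][1+o(1)]$. This proves Theorem 2(c).

### 3. The state of one pattern

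Let $\lambda\to\lambda_*$, and evaluate $g$ and $G_b$ at $\lambda_*$. We use the orthogonal but unnormalised basis $e_{\mathbf n}=\prod_ie_{n_i}(y_i)$.

Expand $[U-U(s)]\prod_iq_{n_i}$ by (A5) near $y=0$. After multiplication by $\Omega_N$, the remainder has norm $O(\sigma^{-(R+1)/2})$. For $R\ge Nb$, this is negligible compared with $\|e_{\mathbf k}\|\ge c\sigma^{-|\mathbf k|/2}$.

Hence $\langle e_{\mathbf k},[U-U(s)]e_{\mathbf n}\rangle/\|e_{\mathbf k}\|^2$ tends to the coefficient of $z^{\mathbf k}$ in $[U-U(s)]z^{\mathbf n}$. In this basis,

$$
\frac{D_s-N\varepsilon_0-VU(s)}{2\sigma}\longrightarrow z\cdot\nabla_z+\frac{\lambda_*}2\,[U-U(s)],
$$

where the limit acts on power series modulo $z_0^b,\dots,z_{N-1}^b$.

The limiting matrix is triangular, with diagonal entries $|\mathbf n|$. Its lowest eigenvalue, zero, is simple. The corresponding eigenvector is the truncated Taylor series of $e^{-\lambda_*F}$. Since $\|e_{\mathbf n}\|\to\delta_{\mathbf n0}$, the coefficients of the normalised ground state converge to those of this series. In particular, the coefficients with all spectators in band 0 converge to $g_0,\dots,g_{b-1}$.

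### 4. The hopping amplitude

By (C1), only the labelling in which particle 0 hops from site 0 to site 1 contributes at order $J$. The final state is the mirror image of the initial one. Terms of $H$ that do not involve $x_0$ give zero, because $\langle\bar e_m,e_n\rangle=0$.

In the remaining terms, a product of two spectator orbitals of bands $n$ and $n'$ tends to $\delta_{n0}\delta_{n'0}$ times a point mass at the spectator's site. Its convolution with $W$ converges with all derivatives on cells 0 and 1. To see this, split the product smoothly at distance $1/4$ from the site. The near part avoids the singularity of $W$, and the far part is exponentially small with all its derivatives.

Only spectators in band 0 therefore contribute, and they produce the potential $u$. Cells 0 and 1 contribute equally by reflection, and the rest of the ring contributes $\tilde O(e^{-4\sigma})$. Equation (A6) now gives

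$$
\frac{t_b}J\to\sum_{n<b}g_n^2-\lambda_*\,\mathrm{fp}\!\int_0^1u\,G_b(z)G_b(1/z)\frac{dz}z .\tag{C2}
$$

Symmetrising in $n$ and $m$ yields the two identities

$$
\mathrm{fp}\!\int_0^1G_b(z)G_b(1/z)\frac{dz}z=0,\qquad
2\,\mathrm{fp}\!\int_0^1G_b'(z)G_b(1/z)\,dz=\sum_{\substack{n,m<b\\ n\ne m}}g_ng_m .
$$

The first allows us to replace $-u$ by $2v$ in (C2). The second then turns (C2) into Eq. (7). This proves Theorem 2(a).

For $b=1$ the state $\psi_m$ does not depend on $V$, so $t_1$ is exactly affine in $\lambda$. Its two coefficients, divided by $J$, tend to $1$ and $\kappa$. This proves Theorem 2(b). ∎

### 5. The limit of many bands

The map $x=(2/\pi)\arctan z$ sends the unit disc to the strip $|\mathrm{Re}\,x|<\frac12$. Since $\alpha<1/8$, the function $u$ is analytic and bounded on this strip. Thus $v$, $g$ and $g'$ are bounded on the disc, which gives $\sum n^2g_n^2<\infty$ and $\sum|g_n|<\infty$.

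Using $zg'=\lambda vg$, the bracket in Eq. (7) is

$$
\lambda v\,(G_b-g)-z(G_b-g)'=\sum_{k\ge b}r_kz^k .
$$

By Parseval's identity, $\sum_kr_k^2\to0$ as $b\to\infty$. The integral in Eq. (7) equals $\sum_{m<b\le k}r_kg_m/(k-m)$. This is bounded by $C(\sum_kr_k^2)^{1/2}\sum_m|g_m|$, and so tends to zero. Hence $p_b(\lambda)\to g(1)^2=e^{\kappa\lambda}$.
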